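\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,url}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Note on the Optimal Length of Permutation Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Boolean function of $n$ variables is computed by a permutation branching program of length $3n$, which reads $x_1,\ldots,x_n$ in order three times. Cook and Mertz showed that the worst-case length lies between $3n$ and $4n-4$, and our result closes this gap. For $n \geq 4$, the optimal length is exactly $3n$ for AND, for majority, and for almost all functions. The construction also gives catalytic branching programs with $5n+1$ nodes per copy of the function, and clean register programs which evaluate any multilinear polynomial with three accesses to each variable.
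\end{abstract}

\thispagestyle{empty}
\newpage

\section{Introduction}
A permutation branching program reads one input bit at a time and responds to each bit by permuting a finite set of states. The product of these permutations must be the identity when the answer is $0$, and a fixed nontrivial permutation when the answer is $1$. Since this is required of every starting state, the program has no blank memory in which to record what it has read. Barrington \cite{barrington} showed that five states and polynomial length are nevertheless enough for all of $\mathsf{NC}^1$. The same idea of computing with memory whose contents are unknown underlies catalytic computation \cite{catalytic}. This leads to a basic question. If the number of states is unrestricted, how many times must such a program read its input?

Potechin \cite{potechin} showed, in the closely related model of catalytic branching programs \cite{gkm}, that a constant number of reads per variable suffices for every function. Robere and Zuiddam \cite{rz} and Cook and Mertz \cite{cm22,cm24} then reduced the number of states needed for results of this kind. Cook and Mertz \cite{cm22} also studied the exact length. They proved that every function has a permutation branching program of length $4n-4$ and that, for $n \geq 4$, the AND function needs length $3n$. To our knowledge, the gap between these bounds has remained open.

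We show that the lower bound is the truth. Four reads arise naturally in a commutator, where two operations are performed and then both are undone. An optimal program cannot work in this way: as we will see, it can never turn around and retrace its steps. Our program instead moves forward three times. We take the most general program of this shape, expand its product in a noncommutative algebra, and prove that no coefficient of the product is a consequence of the others. This one algebra serves all functions at once, and a given function enters only through the choice of a linear functional at the end.

The number of reads is also the main resource in two neighboring models. For register programs it is the number of recursive calls. Here the known constructions for general polynomials use four accesses \cite{cm22,afmsv}, and Vinciguerra \cite{vinciguerra} recently proved that in characteristic zero a passive program needs four accesses even for $x^3$. We show that three accesses per variable suffice for every multilinear polynomial over every field. In catalytic streaming \cite{becker,kaplan} it is the number of passes, although in that model the algorithm also has some blank memory. Our tools come from combinatorial algebra: Magnus's representation of group elements as $1+y$ \cite{magnus35} and Fox's free derivatives \cite{fox}. The independence property which we prove is a multilinear version of what Anick \cite{anick} calls strong freeness.

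\subsection{Outline}
Section \ref{prelim} defines the model and the algebra. Section \ref{construct} gives the construction, assuming one lemma, and Section \ref{independence} proves that lemma. Section \ref{lower} shows that the length is optimal. Section \ref{related} derives the consequences for amortized branching programs and register programs.

\section{Preliminaries}\label{prelim}
We write $[n] = \{1,\ldots,n\}$ and $x^S = \prod_{i \in S}x_i$. Permutations are composed from left to right.

\begin{definition}
A permutation branching program $\Pi$ of length $\ell$ and width $w$ is a sequence of instructions $(i_t,\pi_{t,0},\pi_{t,1})$ for $t \in [\ell]$, where $i_t \in [n]$ and $\pi_{t,0},\pi_{t,1}$ are permutations of a set of $w$ states. Instruction $t$ reads the variable $x_{i_t}$. For $x \in \{0,1\}^n$ we set
$$\Pi(x) = \pi_{1,x_{i_1}}\pi_{2,x_{i_2}}\cdots\pi_{\ell,x_{i_\ell}}.$$
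We say that $\Pi$ computes $f:\{0,1\}^n \to \{0,1\}$ if there is a permutation $\sigma \neq 1$ such that $\Pi(x) = \sigma^{f(x)}$ for all $x$. We define $L(f)$ to be the least length of a program of any finite width which computes $f$.
\end{definition}
One can also require that $\pi_{t,0} = 1$ for all $t$, which forces $f(0,\ldots,0)=0$. Our programs have this form whenever $f(0,\ldots,0)=0$.

We now fix a field $K$ and introduce one letter for each instruction of a three-pass program.
\begin{definition}
For an integer $t \geq 1$, let $\iota(t)$ be the element of $[n]$ which is congruent to $t$ modulo $n$. Let $y_1,\ldots,y_{3n}$ be noncommuting letters, and extend the notation by $y_{t+3n} = y_t$. We say that $y_t$ belongs to the variable $\iota(t)$.
\begin{enumerate}
\item A word is multilinear if no two of its positions hold letters belonging to the same variable. The degree of such a word is the set of variables to which its letters belong.
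\item $F$ is the $K$-algebra whose basis consists of the multilinear words, including the empty word $1$. The product of two words is their concatenation if their degrees are disjoint, and is $0$ otherwise.
\item $F_S$ is the span of the words of degree $S$, and $F_+ = \bigoplus_{S \neq \emptyset}F_S$. For $u \in F$, we write $u_S$ for the component of $u$ in $F_S$.
\end{enumerate}
\end{definition}
An ideal is graded if it contains all components of each of its elements. We use the same notation for components in quotients of $F$ by graded ideals. In $F$ and in any such quotient,
\begin{equation}\label{convolution}
(uv)_S = \sum_{T \subseteq S}u_Tv_{S \setminus T}.
\end{equation}

\begin{definition}
Let $P_0 = 1$ and $P_t = (1+y_1)(1+y_2)\cdots(1+y_t)$, and let $R_S = (P_{3n})_S$. We define $J$ to be the two-sided ideal of $F$ generated by the $R_S$ with $S \neq \emptyset$, and we set
$$I = F_+J + JF_+, \qquad A = F/J, \qquad B = F/I.$$
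\end{definition}
Both $I$ and $J$ are graded ideals contained in $F_+$. In particular, $A_\emptyset = K$.

\begin{proposition}\label{basic}
The following statements hold.
\begin{enumerate}
\item For all $x \in K^n$, we have $\prod_{t=1}^{3n}(1+x_{\iota(t)}y_t) = 1 + \sum_{S \neq \emptyset}x^SR_S$ in $F$.
\item The set $1+F_+$ is a group under multiplication.
\item In $A$, we have $P_{t+3n} = P_t$ for all $t \geq 0$.
\item $\dim F \leq 2 \cdot 3^n\,n!$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the first product, each word of degree $S$ acquires the factor $x^S$. The second statement holds because $F_+^{n+1} = 0$. For the third, $P_{t+3n} = P_{3n}P_t$ and $P_{3n} = 1$ in $A$. Finally, the number of multilinear words is $\sum_{k=0}^{n}3^kn!/(n-k)! \leq e^{1/3}3^nn!$.
\end{proof}

\section{The Construction}\label{construct}
\begin{theorem}\label{main}
For all $f:\{0,1\}^n \to \{0,1\}$, $L(f) \leq 3n$. More precisely, $f$ is computed by a program of width at most $2^{2 \cdot 3^n n!}$ which reads $x_1,\ldots,x_n$ in this order three times, and for which $\sigma$ is an involution with no fixed points.
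\end{theorem}
By Proposition \ref{basic}, the product of three passes already contains every monomial $x^S$, with coefficient $R_S$. We would like to declare each $R_S$ to be either zero or one fixed central element, according to whether $x^S$ occurs in $f$. The danger is that these declarations force the central element to be zero as well. The following lemma, which we prove in Section \ref{independence}, says that this does not happen.
\begin{lemma}\label{key}
Over any field $K$, and for every nonempty $D \subseteq [n]$, we have $R_D \notin I$.
\end{lemma}
\begin{proof}[Proof of Theorem \ref{main}]
Constant functions have such programs of width $2$, so assume that $f$ is not constant. Take $K = \mathbb{F}_2$ and write $f(x) = \sum_{S}c_Sx^S$. The construction has three steps.

The first step does not depend on $f$. For $S \neq \emptyset$, let $r_S$ be the image of $R_S$ in $B$, and let $Z$ be the span of these elements. By Lemma \ref{key} each $r_S$ is nonzero. They lie in different components of $B$, so they form a basis of $Z$. By the definition of $I$, we have
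\begin{equation}\label{annihilate}
B_+Z = ZB_+ = 0 \qquad \text{and} \qquad B/Z = A.
\end{equation}
In particular, every subspace of $Z$ is a two-sided ideal of $B$.

The second step inserts $f$. Let $\varphi:Z \to K$ be the linear functional with $\varphi(r_S) = c_S$. It is nonzero because $f$ is not constant. Let $C = B/\ker\varphi$, let $C_+$ be the image of $B_+$, and let $\zeta \in C_+$ be the image of an element of $Z$ on which $\varphi$ equals $1$. Then $\zeta \neq 0$, $\zeta C_+ = C_+\zeta = 0$, and $C/K\zeta = A$. The image of $R_S$ in $C$ is $c_S\zeta$, so Proposition \ref{basic} gives
\begin{equation}\label{product}
\prod_{t=1}^{3n}(1+x_{\iota(t)}y_t) = 1 + (f(x)-c_\emptyset)\zeta \qquad \text{in } C.
\end{equation}

The third step turns this identity into a program. Our states are the elements of the finite group $G = 1+C_+$, which acts on itself by right multiplication. The element $\sigma = 1+\zeta$ is central and has order $2$, so it acts as an involution with no fixed points. Instruction $t$ reads $x_{\iota(t)}$ and has $\pi_{t,0} = 1$ and $\pi_{t,1} = 1+y_t$. If $c_\emptyset = 1$, we also multiply both permutations of the last instruction by $\sigma$. By \eqref{product}, the product of the program is $\sigma^{f(x)}$. Its width is $|G| \leq 2^{\dim F}$.
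\end{proof}
Consecutive instructions can be merged. Thus, if the input is split into $k$ consecutive blocks of any sizes, we obtain a program with $3k$ steps, each of which depends on a single block.

\section{Independence of the coefficients}\label{independence}
We now prove Lemma \ref{key}. We first translate an identity among the $R_S$ into the vanishing of certain components of the sequence $\Lambda P_0,\Lambda P_1,\Lambda P_2,\ldots$ for some $\Lambda \in A$. We then show that if these components vanish during two consecutive passes, then $\Lambda$ vanishes. The translation uses the derivatives of Fox \cite{fox}.

\begin{definition}
Let $\partial_t:F \to F$ be the linear map which deletes the last letter of each word ending in $y_t$, and which sends all other words to $0$. Note that $\partial_{t+3n} = \partial_t$.
\end{definition}
Let $D$ be nonempty. The space $J \cap F_D$ is spanned by the products $uR_Sv$, where $u$ and $v$ are words, $S \neq \emptyset$, and $D$ is the disjoint union of $S$ and the degrees of $u$ and $v$. The space $I \cap F_D$ is spanned by those products in which $u$ or $v$ is nonempty. Hence every $w \in J \cap F_D$ can be written as
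\begin{equation}\label{expression}
w = \sum_{\emptyset \neq S \subseteq D}\lambda_SR_S + w',
\end{equation}
where $\lambda_S \in F_{D \setminus S}$ and $w'$ is a linear combination of products $uR_Sv$ as above with $v$ nonempty. If $w \in I$, then we can take $\lambda_D = 0$.

\begin{lemma}\label{foxlemma}
Given an expression \eqref{expression}, let $\Lambda$ be the image of $\sum_S\lambda_S$ in $A$. Then for every $t \geq 1$ with $\iota(t) \in D$, the image of $\partial_tw$ in $A$ is $(\Lambda P_{t-1})_{D \setminus \{\iota(t)\}}$.
\end{lemma}
\begin{proof}
Both sides have period $3n$ in $t$, so assume that $t \leq 3n$. Let $i = \iota(t)$. If $v$ is nonempty then $\partial_t(uR_Sv) = uR_S\,\partial_tv \in J$, so $w'$ contributes nothing.

The element $R_S$ is the sum of all words $y_{t_1}\cdots y_{t_k}$ of degree $S$ with $t_1 < \cdots < t_k \leq 3n$. Therefore $\partial_tR_S$ equals $(P_{t-1})_{S \setminus \{i\}}$ if $i \in S$, and equals $0$ otherwise. Also, $\partial_t(\lambda_SR_S) = \lambda_S\,\partial_tR_S$. Substituting $E = D \setminus S$, we find that the image of $\partial_tw$ is
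$$\sum_{E \subseteq D \setminus \{i\}}\Lambda_E\,(P_{t-1})_{(D \setminus \{i\}) \setminus E}.$$
By \eqref{convolution}, this is $(\Lambda P_{t-1})_{D \setminus \{i\}}$.
\end{proof}

The next lemma is the heart of the argument. Its second part says that the letters of any one pass satisfy no relations, in the spirit of Magnus's Freiheitssatz \cite{magnus30}. The two parts are proved together. They fit because removing one pass from the program leaves two passes.

\begin{lemma}\label{twoparts}
Let $D \subseteq [n]$ be nonempty and let $s \geq 0$ be an integer.
\begin{enumerate}
\item[(a)] Let $\Lambda \in A$. Suppose that $(\Lambda P_{t-1})_{D \setminus \{\iota(t)\}} = 0$ for all $t$ with $s < t \leq s+2n$ and $\iota(t) \in D$. Then $\Lambda_E = 0$ for all $E \subsetneq D$.
\item[(b)] For each $t$ with $s < t \leq s+n$ and $\iota(t) \in D$, let $\mu_t \in A_{D \setminus \{\iota(t)\}}$. If $\sum_t\mu_ty_t = 0$ in $A$, then every $\mu_t$ is $0$.
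\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|D|$, treating all $s$ at once. We assume (b) for the nonempty proper subsets of $D$, deduce (a) for $D$, and then deduce (b) for $D$.

\medskip
\noindent\emph{Proof of (a).} Write $\Lambda^{(t)} = \Lambda P_t$. Since $\Lambda^{(t)} = \Lambda^{(t-1)}(1+y_t)$, we have
\begin{equation}\label{step}
\Lambda^{(t)}_E - \Lambda^{(t-1)}_E =
\begin{cases}
\Lambda^{(t-1)}_{E \setminus \{\iota(t)\}}\,y_t & \text{if } \iota(t) \in E,\\
0 & \text{if } \iota(t) \notin E.
\end{cases}
\end{equation}
In particular, a component whose degree omits $\iota(t)$ is the same at times $t-1$ and $t$. We use this below without further comment.

For $i \in D$, let $p_i$ be the unique time with $s < p_i \leq s+n$ and $\iota(p_i) = i$. For nonempty $T \subseteq D$, define
$$a(T) = \max_{i \in T}p_i, \qquad b(T) = n + \min_{i \in T}p_i.$$
Then $a(T) \leq s+n < b(T) \leq a(T)+n$. The times $a(T)$ and $b(T)$ read variables of $T$, and no time strictly between them does. We prove the following two statements by induction on $|T|$.
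\begin{enumerate}
\item[(i)] $\Lambda^{(t)}_{D \setminus T} = 0$ whenever $a(T) \leq t \leq b(T)$.
\item[(ii)] $\Lambda^{(t)}_{D \setminus (T \cup \{\iota(t)\})} = 0$ whenever $a(T) < t < b(T)$ and $\iota(t) \in D$.
\end{enumerate}

We first check (i) at the two endpoints. If $T = \{i\}$, the endpoints are $p_i$ and $p_i+n$, and this is the hypothesis of (a). Suppose that $|T| \geq 2$. Let $j \in T$ have the largest $p_j$. Then
$$a(T \setminus \{j\}) < p_j < b(T \setminus \{j\}),$$
so (ii) for $T \setminus \{j\}$ at time $p_j = a(T)$ gives $\Lambda^{(a(T))}_{D \setminus T} = 0$. Similarly, let $i \in T$ have the smallest $p_i$. Then
$$a(T \setminus \{i\}) < p_i+n < b(T \setminus \{i\}),$$
so (ii) for $T \setminus \{i\}$ at time $p_i+n = b(T)$ gives $\Lambda^{(b(T))}_{D \setminus T} = 0$.

Now let $E = D \setminus T$. If $E$ is empty, then (ii) is vacuous and (i) holds because $\Lambda^{(t)}_\emptyset$ does not depend on $t$. Otherwise, we sum \eqref{step} between the two endpoints and obtain
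$$0 = \Lambda^{(b(T))}_E - \Lambda^{(a(T))}_E = \sum_{\substack{a(T) < t < b(T)\\ \iota(t) \in E}}\Lambda^{(t-1)}_{E \setminus \{\iota(t)\}}\,y_t.$$
All times in this sum satisfy $a(T) < t \leq a(T)+n$. Since $E$ is a nonempty proper subset of $D$, we may apply (b) to $E$, taking the coefficients of any missing times to be zero. Thus every coefficient in the sum vanishes, which is (ii). By \eqref{step}, $\Lambda^{(t)}_E$ is then constant between the endpoints, which gives (i).

The time $s+n$ lies between $a(T)$ and $b(T)$ for every $T$. Hence (i) shows that $\Lambda^{(s+n)}_E = 0$ for all $E \subsetneq D$. Since $\Lambda = \Lambda^{(s+n)}P_{s+n}^{-1}$, equation \eqref{convolution} gives $\Lambda_E = 0$ for all $E \subsetneq D$.

\medskip
\noindent\emph{Proof of (b).} Lift each $\mu_t$ to an element $\tilde{\mu}_t \in F_{D \setminus \{\iota(t)\}}$ and let $w = \sum_t\tilde{\mu}_ty_t$. By assumption $w \in J \cap F_D$. Choose an expression \eqref{expression} for $w$, and let $\Lambda$ be as in Lemma \ref{foxlemma}. The degrees of the components of $\Lambda$ are proper subsets of $D$.

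The letters $y_{s+1},\ldots,y_{s+3n}$ are distinct, and every word of $w$ ends in one of the first $n$ of them. Therefore $\partial_tw = 0$ for $s+n < t \leq s+3n$. By Lemma \ref{foxlemma}, $\Lambda$ satisfies the hypothesis of (a) with $s+n$ in place of $s$, so $\Lambda = 0$. For $s < t \leq s+n$ with $\iota(t) \in D$ we have $\partial_tw = \tilde{\mu}_t$, so Lemma \ref{foxlemma} now gives $\mu_t = 0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose that $R_D \in I$. Then $R_D$ has an expression \eqref{expression} with $\lambda_D = 0$. Subtracting $R_D$ from both sides gives an expression for $w = 0$ with $\lambda_D = -1$. The corresponding $\Lambda$ has $\Lambda_\emptyset = -1$. However, $\partial_tw = 0$ for all $t$, so Lemma \ref{foxlemma} and Lemma \ref{twoparts}(a) give $\Lambda_\emptyset = 0$. This is a contradiction, because $A_\emptyset = K$.
\end{proof}

\section{Optimality of the length}\label{lower}
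Cook and Mertz \cite{cm22} proved that AND needs length $\min\{3n,4n-4\}$. We include a version of their argument which looks at only three variables at a time, and which therefore applies to most functions.

\begin{definition}
Let $n \geq 3$. We say that $f$ is rich if, for every three variables, we can fix the remaining variables so that the resulting function has exactly one satisfying assignment.
\end{definition}

\begin{lemma}\label{lowerlemma}
Let $f$ be rich, and let $\Pi$ be a program such that $\Pi(x) = 1$ if and only if $f(x) = 0$. If $\Pi$ reads some variable at most twice, then its length is at least $4n-4$.
\end{lemma}
\begin{proof}
Say that this variable is $x_n$, and let $z = (x_1,\ldots,x_{n-1})$. Rotating the instructions cyclically conjugates $\Pi(x)$, so it preserves the hypothesis. We may therefore write
$$\Pi(x) = \alpha_{x_n}\,U(z)\,\beta_{x_n}\,V(z),$$
where $U$ and $V$ are subprograms which do not read $x_n$. If $x_n$ is read fewer than twice, we insert identity instructions to reach this form with $U$ empty. The argument below shows that this case is impossible.

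Choose distinct $i,j < n$. Fix the variables other than $x_i,x_j,x_n$ so that exactly one assignment satisfies $f$, and rename the values of these three variables so that this assignment is $(1,1,1)$. Regard $U$ and $V$ as functions of $(x_i,x_j)$. Setting $x_n = 0$ gives $V = (\alpha_0U\beta_0)^{-1}$ at all four points. Setting $x_n = 1$ then shows that $U(x_i,x_j)$ lies in
$$H = \{g : g\,\beta_1\beta_0^{-1}g^{-1} = \alpha_1^{-1}\alpha_0\}$$
if and only if $(x_i,x_j) \neq (1,1)$. In particular, $U$ reads both $x_i$ and $x_j$. If it read each of them only once, say $x_i$ first, then we would have
$$U(1,1) = U(1,0)\,U(0,0)^{-1}\,U(0,1).$$
This is impossible, since $g_1g_2^{-1}g_3 \in H$ for all $g_1,g_2,g_3 \in H$.

Thus $U$ reads every variable of $z$, and it reads all but at most one of them at least twice. Its length is therefore at least $2n-3$. After another rotation the same holds for $V$, so the total length is at least $2(2n-3)+2 = 4n-4$.
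\end{proof}

\begin{corollary}\label{exact}
For $n \geq 4$, every rich function $f$ has $L(f) = 3n$. This includes AND, majority, and all but an $o(1)$ fraction of the functions on $n$ variables.
\end{corollary}
\begin{proof}
A program for $f$ either reads every variable at least three times or has length at least $4n-4 \geq 3n$. Theorem \ref{main} gives the matching upper bound.

For $3 \leq k \leq n$, the function which tests whether at least $k$ bits are $1$ is rich, since we can set $k-3$ of the remaining variables to $1$ and the rest to $0$. This covers AND and majority. For a random function and a fixed triple of variables, each of the $2^{n-3}$ restrictions independently has exactly one satisfying assignment with probability $1/32$. Hence a random function fails to be rich with probability at most $\binom{n}{3}(31/32)^{2^{n-3}}$.
\end{proof}
It follows that for $n \geq 4$, an optimal program for a rich function never reads the same variable twice in a row, since the two instructions could be merged. In particular, it never runs a sequence of reads and then immediately runs that sequence backwards.

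\section{Relationship to amortization and register programs}\label{related}
Following \cite{gkm,potechin}, a branching program computes $f$ $m$ times if it has start nodes $s_1,\ldots,s_m$, accept nodes $a_1,\ldots,a_m$, and reject nodes $a'_1,\ldots,a'_m$, and on input $x$ the path from $s_j$ ends at $a_j$ if $f(x) = 1$ and at $a'_j$ if $f(x) = 0$. Potechin \cite{potechin} showed that $64n$ nodes per copy suffice for a suitable $m$. The programs of Cook and Mertz \cite{cm22} give about $8n$, since each layer has two nodes per copy. Our construction saves one pass, and it also halves the cost of the first pass.

\begin{corollary}\label{amortized}
For every nonconstant $f:\{0,1\}^n \to \{0,1\}$, there is an $m$ and a branching program with $(5n+1)m$ nodes which computes $f$ $m$ times.
\end{corollary}
\begin{proof}
We use the notation from the proof of Theorem \ref{main}. By Lemma \ref{twoparts}(b) with $s = 0$ and induction on the degree, the multilinear words in $y_1,\ldots,y_n$ are linearly independent in $A$. Since $\zeta$ is nonzero in $C$ and maps to zero in $A$, it is not in the span of these words in $C$. This span is a subalgebra, so $\sigma = 1+\zeta$ is not in the subgroup $G_1$ of $G$ generated by $1+y_1,\ldots,1+y_n$.

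As $\sigma$ is a central involution outside $G_1$, multiplication by $\sigma$ pairs up the cosets $gG_1$. Let $X$ be the union of one coset from each pair, and let $m = |X|$. Then $XG_1 = X$, and $G$ is the disjoint union of $X$ and $X\sigma$.

Take a copy of $X$ for each of the layers $0,\ldots,n$ and a copy of $G$ for each of the layers $n+1,\ldots,3n$. The node $g$ in layer $t-1$ reads $x_{\iota(t)}$ and moves to the node $g\pi_{t,x_{\iota(t)}}$ in layer $t$. The path from $g \in X$ in layer $0$ ends at $g\sigma^{f(x)}$, so we take $g\sigma$ and $g$ in the last layer as its accept and reject nodes. There are $(n+1)m + 2n \cdot 2m$ nodes in total.
\end{proof}

We now turn to register programs, in the formulation of \cite{afmsv,vinciguerra}. The registers hold elements of $K$. An instruction either adds to one register a polynomial in the other registers, or adds to one register a constant multiple of some $x_i$. The second kind of instruction is an access to $x_i$. A program cleanly computes $f$ if, from any initial contents, it adds $f(x)$ to an output register and restores all other registers. It is passive if the output register is never used to update another register.

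\begin{corollary}\label{registers}
Over any field $K$, every multilinear polynomial $f = \sum_Sc_Sx^S$ is cleanly computed by a passive register program with three accesses to each variable.
\end{corollary}
\begin{proof}
By Lemma \ref{key}, we can choose a basis of $B_+$ which consists of homogeneous elements and contains every $r_S$. Take one register for each basis element, and regard the contents of the registers as the coordinates of $v-1$ for an element $v \in 1+B_+$. Call the registers of the $r_S$ sinks.

We first implement the update $v \leftarrow v(1+x_iy_t)$, where $i = \iota(t)$, with one access to $x_i$. Let $h = vy_t$, and let $h_Q$ be the coordinate of $h$ corresponding to a register $Q$. This coordinate is zero unless the degree of $Q$ contains $i$. It is an affine function of the registers whose degrees omit $i$, and by \eqref{annihilate} it does not involve the sinks. We have $h_{\{i\}} = y_t$, which is not a multiple of $r_{\{i\}}$, because $B_{\{i\}} = F_{\{i\}}$ and $R_{\{i\}}$ is the sum of three distinct letters. Hence some register $Q_0$ of degree $\{i\}$, which is not a sink, has $h_{Q_0}$ equal to a nonzero constant $c$. As in Ben-Or and Cleve \cite{benorcleve}, we surround the access with two opposite updates:
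\begin{enumerate}
\item For every $Q \neq Q_0$ whose degree contains $i$, subtract $c^{-1}h_QQ_0$ from $Q$.
\item Add $cx_i$ to $Q_0$.
\item For every $Q \neq Q_0$ whose degree contains $i$, add $c^{-1}h_QQ_0$ to $Q$.
\end{enumerate}
None of these instructions changes $h$, so together they add $x_ih$ to $v$.

We perform this update for $t = 1,\ldots,3n$. By Proposition \ref{basic} and \eqref{annihilate}, the effect is to add $\sum_{S \neq \emptyset}x^Sr_S$ to $v$. In other words, the sink $r_S$ gains $x^S$ and all other registers are restored. No sink is ever used to update another register. We can therefore replace each instruction which adds a polynomial $p$ to the sink $r_S$ by one which adds $c_Sp$ to a single output register. Finally, we add $c_\emptyset$ to that register.
\end{proof}
This is consistent with the four-access lower bound for $x^3$ in \cite{vinciguerra}. Substituting $x$ for each variable of $x_1x_2x_3$ gives a program with nine accesses to $x$.

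\section{Conclusion}
Three passes over the input are enough for a permutation branching program to compute any Boolean function. Together with the lower bound of Cook and Mertz, this determines the optimal length exactly for $n \geq 4$, both in the worst case and for almost all functions.

The price of the shorter length is a larger width. Our bound is $2^{2^{O(n\log n)}}$, while the four-read programs of \cite{cm22} have width $2^{2^{O(n)}}$. We do not know whether this loss is necessary. It would be interesting to find a small explicit representation of the algebra $B$ in which $r_{[n]}$ survives, and more generally to determine the least width at which length $3n$ can be attained.

\end{document}
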